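# A Short Proof that Coordinated Motion Planning is FPT on Discretized Simple Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinated motion planning asks for a collision-free schedule of minimum total length that brings $k$ robots to their destinations in a graph. Deligkas, Eiben, Ganian and Kanj (ICALP 2026) proved that the problem is fixed-parameter tractable in $k$ on discretizations of simple polygons, even if some robots have no destination. We give a short proof of their theorem. It uses a single reduction rule: delete the center of every large square whose horizontal and vertical strips contain no start or destination. Two exchange arguments show that the rule preserves the optimum. What remains is an induced subgraph of treewidth $2^{O(k\log k)}$, to which the known algorithm for bounded treewidth applies.

## 1 Introduction

An instance of Coordinated Motion Planning (CMP) consists of a graph $G$ and $k$ robots, each of which has to travel from a starting vertex to a destination. The robots move in parallel and must not collide, and the aim is to minimize the total distance traveled. In the generalization GCMP, some robots have no destination and only need to get out of the way.

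With $k$ as the parameter, Eiben, Ganian and Kanj [9] showed that CMP is fixed-parameter tractable (FPT) on full rectangular grids. Deligkas, Eiben, Ganian, Kanj and Ramanujan [7] then showed that GCMP is FPT in $k$ plus the treewidth of $G$. Building on both papers, Deligkas, Eiben, Ganian and Kanj proved the following.

**Theorem 1** ([6]). *On discretizations of simple polygons, GCMP, and in particular CMP, is FPT parameterized by the number $k$ of robots.*

**Contributions.** We give a simpler proof of Theorem 1. Like [6], we reduce the treewidth and then call the algorithm of [7]. The new part is the reduction.

**Theorem 2.** *Given a GCMP instance on a discretized polygon $G$, one can compute in polynomial time an induced subgraph $H$ of treewidth $2^{O(k\log k)}$ that contains all starting vertices and destinations. If the instance has a schedule, then it has an optimal one that stays in $H$.*

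The reduction in [6] partitions $G$ into sectors by bend distance, bounds the treewidth of the sector graph, and treats histogram, staircase and rectangle sectors by separate rules. It also imports a Turing reduction from [7] and a bound on the number of turns from [9]. Its output has treewidth $k^{O(k^2)}$ and need not be planar. We use none of these steps, and Theorem 2 shows that deleting vertices is enough. Our proof has four ingredients:

1. a bound on the detours that robots make in a large block of $G$;
2. a cut-and-paste argument showing that robots stop on few rows and columns;
3. a rerouting of one robot along an L-shaped path; and
4. a direct bound on the outerplanarity of $H$.

**Further Related Work.** Several of the ideas have precedents. Bounds on detours are central to [7, 9], and our proof of such a bound stores robots much as the havens of [7] do. Parking arguments also appear in continuous motion planning [1, 2]. Permuting robots by rotating cycles is standard [8, 12]. The cut-and-paste step is the crossing-sequence method for one-tape Turing machines [10]. Letting a rerouted robot wait at a private corner is an idea from the staircase and rectangle reductions of [6]. Our cuts are the usual $\Theta$-classes of squaregraphs [3]. We prove what we need from all of these. The sectors of [6] have since been studied further by Li and Ding [11].

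## 2 Preliminaries

A *discretized polygon* is the plane graph $G$ formed by the vertices and edges of the integer grid that lie in a simple polygon. As in [6], the embedding is given. A *cell* is a unit square whose four sides are edges of $G$. Since the polygon has no holes, we have:

> $(\star)$ Every unit square of the grid that is enclosed by a cycle of $G$ is a cell.

In particular, the bounded faces of $G$ are exactly its cells. A *row* is a maximal horizontal path of $G$, and a *column* is a maximal vertical one. We write $\operatorname{dist}$ for distance in $G$ and $|W|$ for the length of a walk $W$.

By a *block* we mean a maximal 2-connected subgraph. A cycle that is not contained in a block $B$ has at most one vertex in $B$, and every path between two vertices of $B$ lies in $B$.

**The Motion Planning Problem.** The robots $R_1,\dots,R_k$ are divided into sets $\mathcal M$ and $\mathcal F$. They have distinct starting vertices $s_i$. Those in $\mathcal M$ also have distinct destinations $t_i$, and those in $\mathcal F$ are called *free*. The at most $2k$ vertices $s_i,t_i$ are the *terminals*.

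In one *step*, each robot stays put or moves along an edge. No two robots may end the step on the same vertex or traverse an edge in opposite directions. A *schedule* is a sequence of steps after which every $R_i\in\mathcal M$ is on $t_i$. Its *length* is the total number of moves, and it is *optimal* if its length is minimum.

> **GCMP**
> *Input:* A graph $G$, robots $(\mathcal M,\mathcal F)$ as above, and an integer $\ell$.
> *Problem:* Decide whether some schedule has length at most $\ell$.

CMP is the case $\mathcal F=\emptyset$.

**Parameterized Complexity and Treewidth.** A problem is FPT in a parameter $\kappa$ if instances of size $n$ can be solved in time $f(\kappa)\,n^{O(1)}$ for a computable function $f$. See [5] for background and the definition of treewidth. A plane graph is *$d$-outerplanar* if it vanishes after $d$ rounds of deleting all vertices on the outer face. Beyond textbook graph theory, we use two results.

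**Theorem 3** ([7, Theorem 2]). *GCMP is FPT in $k$ plus the treewidth of the input graph. The algorithm outputs a schedule of length at most $\ell$ when there is one.*

**Theorem 4** ([4]). *A $d$-outerplanar graph has treewidth at most $3d-1$.*

## 3 Technical Overview

Take a large square of cells with center $z$, and extend it to a vertical and a horizontal strip through the polygon. Suppose that neither strip contains a terminal. A robot that passes $z$ on the way to its destination must then meet many columns of the square before $z$ and many rows of the square after $z$.

We find one such column and one such row on which no robot ever stops, and whose intersection $p$ is never visited. The robot can follow the column to $p$, wait there, and leave along the row. This costs nothing extra and makes its vertical moves happen earlier. So an optimal schedule chosen with a suitable tie-break avoids all such vertices $z$ at once. After they are deleted, every vertex is few layers away from the outer face.

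We use the constants
$$\lambda=169k^2,\qquad \mu=\lambda+(k+1)^k,\qquad r=2\mu .$$
Here $\lambda$ bounds the detours, $\mu$ bounds the number of columns of the square that contain a stop, and $r$ is the radius of the square. Until Section 8, $G$ is a connected discretized polygon, and $k\ge1$ is an upper bound on the number of robots.

## 4 Initial Setup

In a *rotation*, all robots on a cycle advance by one edge in the same direction while the others stand still. This is always a legal step. It is *full* if every vertex of the cycle is occupied. In a *run*, one robot follows a walk of positive length while the others stand still.

An *action* is a run or a full rotation. The motion of one moving robot during one action is a *leg*. Thus a run has one leg, and a full rotation of $q$ robots has $q$ legs.

**Observation 5.** *A step in which $q$ robots move can be replaced by actions that make the same moves and have $q$ legs in total.*

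*Proof.* The traversed edges form vertex-disjoint directed paths and cycles. Rotate the cycles one at a time, and move the robots of each path one at a time, starting from the front. ∎

From now on we regard schedules as sequences of actions. Call a block *large* if it has at least $k+6$ vertices. In a large block, robots can pass each other cheaply.

**Lemma 6.** *Let $B$ be a large block, let a robot occupy $u\in V(B)$, and let $v\in V(B)$ be empty. The robot can be brought to $v$ by at most $\operatorname{dist}(u,v)+55k$ moves inside $B$, after which every other robot is where it was.*

*Proof.* We first show that the contents of the two ends of any edge $e$ of $B$ can be swapped in at most $54$ moves, with everything else restored. Since $B$ is 2-connected and has more than six vertices, $e$ lies on a cycle that does not bound a unit square. By $(\star)$, $e$ is a side of a cell inside this cycle, and that cell shares a side with another cell. Hence $e$ lies in a $2\times3$ grid, which is contained in $B$.

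Number the outer cycle of this grid $1,\dots,6$ so that its chord is $\{1,4\}$. Rotating $(1\,2\,3\,4)$, then $(4\,5\,6\,1)$, and then $(6\,5\,4\,3\,2\,1)$ swaps the contents of $3$ and $4$ and restores all others. At most three rotations carry the contents of $e$ to $\{3,4\}$, and we undo these after the swap. This takes at most nine rotations of at most six moves each.

Now move the robot along a shortest $u$–$v$ path, swapping it with each robot it meets. Each of these fewer than $k$ robots is pushed back by one edge. Return them with one move each, starting with the one nearest to $v$. ∎

We call this operation a *jump*.

Given a schedule, a block $B$, and a robot $R_i$ that visits $B$, let $a_i$ be the first vertex of $B$ that it visits. We define a vertex $b_i$ and a walk $W_i$ as follows.

- If $R_i\in\mathcal M$, then $b_i$ is the last vertex of $B$ that it visits, and $W_i$ is its walk from its first to its last visit to $B$.
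- If $R_i\in\mathcal F$, then $b_i=a_i$, and $W_i$ is its entire walk from its first visit to $B$ onwards.

**Lemma 7.** *For an optimal schedule and a large block $B$,*
$$\sum_{R_i\text{ visits }B}\bigl(|W_i|-\operatorname{dist}(a_i,b_i)\bigr)\le\lambda ,$$
*and every term of the sum is nonnegative.*

*Proof.* Nonnegativity is clear. Say that $R_i$ is *held* from its first visit to $B$ up to and including its last visit, or until the end if it is free. We simulate the schedule step by step. The invariant is that held robots are somewhere in $B$, while all others are at the same positions as in the given schedule, and hence outside $B$.

We use two operations. To *clear* a vertex of $B$, jump its occupant, if any, to a nearest empty vertex of $B$. As $B$ is connected and has more than $k$ vertices, this displaces one robot by at most $k$ and takes at most $56k$ moves. To *fetch* $R_i$, clear $b_i$ and jump $R_i$ there, unless it is there already.

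Consider a step. A robot *enters* if it becomes held in this step, and *leaves* if it ceases to be held. The step is a single move or a rotation, and a cycle not contained in $B$ has at most one vertex in $B$. So at most one robot $R_j$ enters and at most one robot $R_i$ leaves, and if both happen then $a_j=b_i$.

If some $R_i$ leaves, fetch it. Otherwise, if some $R_j$ enters, clear $a_j$. Then perform the step, omitting the moves of robots that are held both before and after it. This is legal and maintains the invariant.

After the last step, fetch the robots with destinations in $B$ one by one. Destinations are distinct, so a delivered robot is never cleared away. We obtain a schedule for the same instance.

We omitted $\sum|W_i|$ moves. There are at most $2k$ clearings, which take at most $112k^2$ moves and cause a total displacement of at most $2k^2$. Each robot is fetched at most once, so the jumps to the vertices $b_i$ take at most $\sum\operatorname{dist}(a_i,b_i)+2k^2+55k^2$ moves. By optimality, we added at least as many moves as we omitted. ∎

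## 5 Cuts and Strips

A *cut* is a maximal sequence of distinct edges in which consecutive edges are opposite sides of a cell. Regarded as edge sets, the cuts partition $E(G)$. The edges of a cut are the rungs of a ladder, and their endpoints form two straight paths, the *sides* of the cut.

**Lemma 8.**

(a) *Deleting a cut leaves exactly two components, one containing each side.*

(b) *An $a$–$b$ walk $W$ crosses at most $|W|-\operatorname{dist}(a,b)$ cuts more than once.*

(c) *Let $v_0\dots v_m$ be a horizontal path, and let $L_j$ be the cut containing $v_{j-1}v_j$. Deleting $L_1,\dots,L_m$ leaves exactly $m+1$ components $D_0,\dots,D_m$, where $D_j$ contains the column through $v_j$. The edges of $L_j$ join the columns through $v_{j-1}$ and $v_j$. The symmetric statement holds for vertical paths.*

*Proof.* (a) The unit squares beyond the two ends of the ladder are not cells, so they lie in the outer face. The cut therefore corresponds to a cycle (possibly a loop) of the planar dual, and is a minimal disconnecting set of edges.

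(b) The only shortest path between two vertices on one side of a cut is the straight one. Hence a shortest $a$–$b$ path crosses no cut twice, and so $\operatorname{dist}(a,b)$ different cuts separate $a$ from $b$. The walk $W$ spends one move on its first crossing of each of them. Every second crossing of a cut takes a further move.

(c) The deleted edges are horizontal, so all columns survive. The sides of $L_j$ lie on the columns through $v_{j-1}$ and $v_j$. As $G$ is connected, every component thus contains some $v_j$. By (a), $L_j$ separates $v_0,\dots,v_{j-1}$ from $v_j,\dots,v_m$, so no component contains two of them. ∎

**Definition 9.** A vertex $z=(x,y)$ is *deep* if every unit square in $Q_z=[x-r,x+r]\times[y-r,y+r]$ is a cell. In that case, apply Lemma 8(c) to the horizontal path $v_0\dots v_{2r}$ with $v_r=z$. The *vertical strip* of $z$ is $D_1\cup\dots\cup D_{2r-1}$, that is, the part of $G$ between the cuts $L_1$ and $L_{2r}$. The *inner columns* of $z$ are the columns through $v_1,\dots,v_{2r-1}$. The *horizontal strip* and the *inner rows* are defined symmetrically. A deep vertex is *remote* if neither of its strips contains a terminal.

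A strip includes all parts of the polygon that branch off between its two bounding cuts.

For a deep vertex $z$, the grid $Q_z$ lies in a large block, which we call $B_z$. The ladders of $L_1,\dots,L_{2r}$ are 2-connected and share edges with $Q_z$, so they also lie in $B_z$.

## 6 Reducing the Graph

**Reduction Rule.** Determine all remote vertices of $G$ and delete them simultaneously. Call the resulting graph $H$.

The rule is applied only once. It deletes no terminal, because a deep vertex lies in its own strips. To show that it is safe, we single out a class of optimal schedules.

**Definition 10.** An *inversion* is a pair consisting of a horizontal move and a later vertical move of the same robot. A schedule, given as a sequence of actions, is *canonical* if it minimizes first its length, then its number of legs, and then its number of inversions. A *stop* is a starting vertex or the last vertex of a leg.

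Every instance with a schedule has a canonical one. Between actions all robots are on stops, and during a run all robots but the running one are.

**Lemma 11.** *Let $z$ be remote. In a canonical schedule, at most $\mu$ inner columns and at most $\mu$ inner rows of $z$ contain a stop.*

*Proof.* We do not use inversions, so by symmetry it suffices to treat columns. We use the notation of Definition 9.

Call $L_j$ *simple* if no robot crosses it more than once. All crossings of $L_j$ belong to the walks $W_i$ for the block $B_z$. A robot $R_i$ crosses at most $|W_i|-\operatorname{dist}(a_i,b_i)$ of these cuts more than once: this is Lemma 8(b) for $R_i\in\mathcal M$, and is trivial for $R_i\in\mathcal F$. By Lemma 7, all but at most $\lambda$ of the cuts $L_j$ are simple.

The *crossing sequence* of a simple cut lists, in order of time, the nonempty sets of robots that cross it in the same step. It is determined by the position or absence of each robot in the list, so there are at most $(k+1)^k$ possible sequences.

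Suppose that more than $\mu$ inner columns contain a stop. Two of them, through $v_j$ and $v_{j'}$ with $j<j'$, then have simple cuts $L=L_j$ and $L'=L_{j'}$ with the same crossing sequence. These cuts split $G$ into a left part $A$, a middle part $D=D_j\cup\dots\cup D_{j'-1}$, and a right part $A'$. The part $D$ contains a stop but no terminal.

The same robots cross $L$ and $L'$, and they cross each cut exactly once. None starts in $D$, so each of them passes through $D$ once, from $A$ to $A'$ or from $A'$ to $A$. No other robot visits $D$.

No full rotation crosses $L$. Otherwise two robots would cross $L$ simultaneously in opposite directions. One of them would cross $L'$ earlier and the other later, so the crossing sequences would differ. The same holds for $L'$. Thus all crossings occur in runs, and after renumbering, both cuts are crossed by $R_1,\dots,R_q$ in this order.

For $1\le h\le q$, merge the legs of $R_h$ that meet $D$, which are consecutive, into a single run $T_h$. Every action that does not meet $D$ lies within $A$ or within $A'$. The $q$ crossings of $L$ divide the actions within $A$ into consecutive groups $\mathcal A_0,\dots,\mathcal A_q$. Likewise, the crossings of $L'$ divide the actions within $A'$ into $\mathcal A'_0,\dots,\mathcal A'_q$. Consider the sequence
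$$\mathcal A_0,\ \mathcal A'_0,\ T_1,\ \mathcal A_1,\ \mathcal A'_1,\ T_2,\ \dots,\ T_q,\ \mathcal A_q,\ \mathcal A'_q .$$

Every robot follows the same walk as before. The moves with an endpoint in $A$ occur in their original order, and so do those with an endpoint in $A'$. The part $D$ never contains two robots. So this is a schedule of the same length.

Since $D$ contains a stop but no starting vertex, some leg ends in $D$. Its robot later leaves $D$, so some $T_h$ replaces at least two legs. The new schedule therefore has fewer legs, a contradiction. ∎

**Lemma 12.** *A canonical schedule visits no remote vertex.*

*Proof.* Suppose that $R_i$ visits a remote vertex $z$, and fix one such visit. We apply Lemma 7 to $B_z$ throughout.

Since $s_i$ lies outside the vertical strip, $R_i$ crosses all of $L_1,\dots,L_r$ or all of $L_{r+1},\dots,L_{2r}$ on its way to $z$. In particular $|W_i|\ge r>\lambda$, so $R_i$ is not free. By Lemma 8(c), it meets at least $r$ inner columns no later than its visit to $z$. Since $t_i$ lies outside the horizontal strip, it likewise meets at least $r$ inner rows no earlier than this visit. By Lemma 11, at least $r-\mu=\mu$ of these columns and $\mu$ of these rows contain no stop. They intersect in at least $\mu^2$ vertices of $Q_z$.

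Any two vertices of $Q_z$ are at distance at most $4r$. By Lemma 7, each robot therefore makes at most $4r+\lambda$ moves between its first and last visits to $Q_z$. The number of visited vertices of $Q_z$ is thus at most
$$k(4r+\lambda+1)\le 9k\mu<\mu^2 .$$
Hence there is a vertex $p$ that no robot visits and whose row and column contain no stop, such that $R_i$ visits a vertex $a$ on the column of $p$ and later a vertex $b$ on the row of $p$.

Replace the walk of $R_i$ from $a$ to $b$ by the straight segments from $a$ to $p$ and from $p$ to $b$. Neither $a$ nor $b$ is a stop, so both visits occur in the middle of runs. We time the new walk as follows.

- If both visits occur in the same run, make the replacement within that run.
- Otherwise, let the first run continue from $a$ to $p$ and end there, and let the second run start with the segment from $p$ to $b$. Delete all moves of $R_i$ in between. A rotation that loses $R_i$ is still a legal step, and by Observation 5 it splits into actions without additional legs.

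While $R_i$ travels on the two segments, all other robots are on stops, and so are not on the segments. While it waits at $p$, it is in nobody's way. We thus obtain a schedule with no more legs than before.

The new $a$–$b$ walk has length $\|a-b\|_1$, which is the least possible. By optimality, the old walk has this length too. The two walks therefore have the same number of horizontal moves and the same number of vertical moves, so the number of inversions involving a move outside them is unchanged. The new walk contains no inversion. The old walk contains one, since otherwise it would pass through $p$. This contradicts the choice of a canonical schedule. ∎

## 7 Bounding the Treewidth of the Graph

**Lemma 13.** *The graph $H$ is $10kr$-outerplanar, and hence has treewidth less than $30kr$.*

*Proof.* We note two facts about a horizontal path $P$ of deep vertices. Their analogues hold for vertical paths.

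1. *All vertices of $P$ have the same horizontal strip.* For two consecutive vertices of $P$, the two vertical edges that define their top cuts are opposite sides of a cell, so these cuts coincide. The same holds at the bottom.
2. *Fewer than $4kr$ vertices of $P$ have a terminal in their vertical strip.* Extend $P$ by $r$ edges at both ends and apply Lemma 8(c). The vertical strip of a vertex $v_j$ of $P$ is $D_{j-r+1}\cup\dots\cup D_{j+r-1}$. So each of the at most $2k$ terminals lies in at most $2r-1$ of these strips.

Given $v\in V(H)$, we walk in $G$ from $v$ to the outer face in three stages, each of which may be empty.

First, move up as long as the current vertex is deep and has a terminal in its horizontal strip. By the analogue of the second fact, we leave behind fewer than $4kr$ vertices.

Next, move right as long as the current vertex is deep. By the first fact, the deep vertices of this stage share a horizontal strip, which contains no terminal. By the second fact, fewer than $4kr$ of them are not remote, that is, belong to $H$.

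We are now at a vertex $w$ that is not deep, so some unit square in $Q_w$ is not a cell. Follow a shortest grid path toward a corner of that square, and halt at the first vertex on the outer face of $G$. A vertex that is not on the outer face is surrounded by four cells. So this path stays in $G$ and halts at the corner at the latest, after at most $2r$ edges.

The whole walk contains at most $10kr$ vertices of $H$. Read it from its outer end, and peel $H$ round by round. Once the first $j-1$ of these vertices are gone, the walk reaches the $j$-th from the outer face without touching the remaining graph. By induction, the $j$-th vertex is gone after $j$ rounds. Hence $v$ is gone after $10kr$ rounds, and Theorem 4 gives the treewidth bound. ∎

## 8 Putting it Together

*Proof of Theorem 2.* Apply the reduction rule in each component of $G$, with the same value of $r$, and let $H$ be the union of the results. Each component satisfies $(\star)$, which is the only property of polygons we have used.

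The rule takes polynomial time. If $r>|V(G)|$, no vertex is deep. Otherwise we test each vertex $z$ by inspecting $Q_z$ and computing its two strips by graph search.

The graph $H$ contains all terminals, and by Lemma 13 its treewidth is less than $30kr=2^{O(k\log k)}$. Robots in different components do not interact. So if the instance has a schedule, then canonical schedules for the components combine into an optimal one, which stays in $H$ by Lemma 12. ∎

*Proof of Theorem 1.* Compute $H$ as in Theorem 2. Every schedule in $H$ is a schedule in $G$. Conversely, if $G$ has a schedule of length at most $\ell$, then so does $H$. The treewidth of $H$ is bounded by a computable function of $k$, so Theorem 3 decides the instance in FPT time and outputs a schedule if the answer is yes. ∎

## 9 Conclusion

On discretized simple polygons, one round of vertex deletions reduces GCMP to bounded treewidth. Two questions remain.

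(i) Can the treewidth in Theorem 2 be made polynomial in $k$? The only superpolynomial quantity in the proof is the number of crossing sequences in Lemma 11.

(ii) Does the argument extend to polygons with few holes, a setting raised in [6]? There, an edge of a large block need not lie in a cell, and a cut need not separate the graph, so Lemmas 6 and 8 would both need replacements.

## References

[1] P. K. Agarwal, D. Halperin, M. Sharir, A. Steiger. Near-optimal min-sum motion planning for two square robots in a polygonal environment. SODA 2024. arXiv:2310.20615.

[2] P. K. Agarwal, B. Holmgren, A. Steiger. Near-optimal min-sum motion planning in a planar polygonal environment. SODA 2026. arXiv:2510.21639.

[3] H.-J. Bandelt, V. Chepoi, D. Eppstein. Combinatorics and geometry of finite and infinite squaregraphs. *SIAM J. Discrete Math.* 24(4), 2010. arXiv:0905.4537.

[4] H. L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. *Theoret. Comput. Sci.* 209:1–45, 1998.

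[5] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms.* Springer, 2015.

[6] A. Deligkas, E. Eiben, R. Ganian, I. Kanj. Coordinated motion planning is FPT on discretized simple polygons. ICALP 2026. arXiv:2605.07570.

[7] A. Deligkas, E. Eiben, R. Ganian, I. Kanj, M. S. Ramanujan. Parameterized algorithms for coordinated motion planning: Minimizing energy. ICALP 2024, LIPIcs 297, 53:1–53:18. arXiv:2404.15950.

[8] E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, C. Scheffer. Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch. *SIAM J. Comput.* 48(6):1727–1762, 2019.

[9] E. Eiben, R. Ganian, I. Kanj. The parameterized complexity of coordinated motion planning. SoCG 2023, LIPIcs 258, 28:1–28:16. arXiv:2312.07144.

[10] F. C. Hennie. One-tape, off-line Turing machine computations. *Information and Control* 8(6):553–578, 1965.

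[11] A. Li, G. Ding. The Reeb structure of bend distance in grid domains: Cycle bounds with holes, exact sector geometry on disks, and the two-port constant $c_2^\square=3$. arXiv:2608.06421, 2026.

[12] J. Yu, D. Rus. Pebble motion on graphs with rotations: Efficient feasibility tests and planning algorithms. WAFR 2014. arXiv:1205.5263.
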